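\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\title[A short proof of the embedding theorem for P-points]{A short proof that
partial orders of size continuum embed into the P-points under RK and Tukey
reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\newtheorem*{mth}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\MAs}{\mathrm{MA}(\sigma\textup{-centered})}
\newcommand{\MAc}{\mathrm{MA}(\textup{countable})}
\newcommand{\BS}{\omega^{\omega}}
\newcommand{\Pset}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
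\newcommand{\X}{\mathcal{X}}

\begin{document}

\begin{abstract}
Blass asked in 1973 which orders occur inside the Rudin-Keisler ordering of
P-points. Raghavan and Shelah used normed creatures to show that, under
Martin's axiom for $\sigma$-centered posets, $\Pset(\omega)/\FIN$ occurs there,
and in the Tukey ordering at the same time. We give a short, self-contained
proof of their theorem, based on the pigeonhole principle and Baire category.
It needs Martin's axiom only for countable posets, and it applies directly to
every partial order of size at most continuum.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

One way to measure the complexity of a class of ultrafilters is to equip it
with a notion of reducibility and to see which partial orders can be found
inside it. This paper concerns the class of P-points and two notions of
reducibility. We begin with the finer one.

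\begin{Def}
For an ultrafilter $\U$ on $\omega$ and $f \in \BS$, let
$f(\U) = \{A \subseteq \omega : f^{-1}(A) \in \U\}$. An ultrafilter $\V$ is
\emph{Rudin-Keisler (RK) reducible} to $\U$, written $\V \leq_{RK} \U$, if
$\V = f(\U)$ for some $f$.
\end{Def}

\begin{Def}
A non-principal ultrafilter $\U$ on $\omega$ is a \emph{P-point} if each
$f \in \BS$ is constant or finite-to-one on some member of $\U$. Equivalently,
for any countably many members of $\U$, some member of $\U$ is almost contained
in each of them.
\end{Def}

P-points exist under $\CH$ by a theorem of Rudin~\cite{rudin}, while Shelah
showed that there may be none (see \cite{PIF}). An embedding theorem therefore
needs a hypothesis beyond $\ZFC$. The customary one is $\MAs$, Martin's axiom
for $\sigma$-centered posets. Under it, Blass~\cite{blass} found copies of
$\omega_1$ and of the real line in the RK ordering of P-points. He asked which
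ordinals can be embedded, and Raghavan and Shelah~\cite{RS} put his question in
the following general form.

\begin{Question} \label{q:blass}
Which partial orders have a copy in the RK ordering of P-points when $\MAs$
holds?
\end{Question}

The same can be asked about the coarser ordering obtained by regarding an
ultrafilter as a set directed by $\supseteq$.

\begin{Def}
An ultrafilter $\W$ is \emph{Tukey reducible} to an ultrafilter $\V$, written
$\W \leq_T \V$, if some map from $\V$ to $\W$ carries cofinal subsets of
$\langle \V, \supseteq \rangle$ to cofinal subsets of
$\langle \W, \supseteq \rangle$.
\end{Def}

RK reducibility implies Tukey reducibility. If $\psi$ witnesses
$\W \leq_T \V$, then so does the map $\phi : \V \to \W$ given by
$\phi(A) = \bigcup\{\psi(Z) : Z \in \V,\ Z \subseteq A\}$. This $\phi$ is
\emph{monotone}, in that it preserves $\subseteq$, and \emph{cofinal}, in that
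each member of $\W$ contains some $\phi(A)$.

Dobrinen and Todorcevic~\cite{DT} embedded $\omega_1$ into the Tukey ordering
of P-points, and Dobrinen, Mijares and Trujillo~\cite{DMT} realized the finite
Boolean algebras as initial segments of it. Raghavan and Shelah~\cite{RS}
proved from $\MAs$ that $\Pset(\omega)/\FIN$ embeds into both orderings at
once. Later, Kuzeljevic and Raghavan~\cite{KR} embedded the ordinal $\cc^+$
under $\CH$, and Starosolski~\cite{star} obtained RK embeddings of the real
line and of all ordinals below $\cc^+$ from $\mathfrak{b} = \cc$. The survey
\cite{survey} describes the state of the subject.

Our purpose is to give a simple proof of the theorem of Raghavan and Shelah.
The only axiom it uses is $\MAc$, Martin's axiom for countable posets. This
follows from $\MAs$, since a countable poset is $\sigma$-centered, and it is
equivalent to $\operatorname{cov}(\mathcal{M}) = \cc$ (see \cite{handbook}).
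Applied to the posets $\omega^{<\omega}$ and $2^{<\omega}$, it says that fewer
than $\cc$ dense open subsets of $\BS$, or of $\Pset(\omega)$, always have a
common point.

\begin{mth}
Assume $\MAc$. Let $\langle P, \leq \rangle$ be a partial order with
$|P| \leq \cc$. Then there are P-points $\U_p$, for $p \in P$, such that for
all $p, q \in P$:
\begin{enumerate}
\item if $p \leq q$, then $\U_p \leq_{RK} \U_q$;
\item if $q \not\leq p$, then $\U_q \not\leq_T \U_p$.
\end{enumerate}
\end{mth}

The case $P = \Pset(\omega)/\FIN$ gives the main theorem of \cite{RS}.

\begin{Cor}[Raghavan and Shelah] \label{cor:RS}
Under $\MAs$ one can assign a P-point $\U_{[a]}$ to each
$[a] \in \Pset(\omega)/\FIN$ so that $\U_{[a]} \leq_{RK} \U_{[b]}$ whenever
$a \subseteq^* b$, and $\U_{[b]} \not\leq_T \U_{[a]}$ whenever
$b \not\subseteq^* a$.
\end{Cor}

The proof in \cite{RS} builds all the ultrafilters side by side. Each
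approximation is represented by an infinite sequence of normed creatures. That
sequence is produced by a $\sigma$-centered forcing, and its creatures must be
shifted when a new index is introduced. We build a single filter, and ask only
that each of its members contain copies of certain finite configurations, which
we call grids. Different copies need not be related in any way. As a result
there are no norms, no shifts and no representation lemma, and at limit stages
we just take unions. Each successor step is a short verification that some open
sets are dense.

Several ingredients come from earlier work. Obtaining the ultrafilters as
projections of one P-point is the plan of Blass' embedding of the reals
\cite{blass}. Sets containing large finite products appear in \cite{blass} and
\cite{DMT}. From \cite{RS} we take the use of products and their coordinate
projections to imitate finite pieces of the order, the counting argument in
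Lemma~\ref{lem:kill}, and the idea of keeping only the least element of each
value of a cofinal map. Lemma~\ref{lem:tame} is a variant of the continuity
theorem of \cite{DT} and of its refinement in \cite{RS}, and the proof we
include adapts their arguments. Lemma~\ref{lem:ppoint} follows
Ketonen~\cite{ketonen}, and building ultrafilters from $\MAc$ is familiar from
Canjar~\cite{canjar}. Finally, grids resemble the representations by
equivalence relations used for substructure lattices of models of arithmetic
\cite{KS}.

Our notation is standard. We write $f''X$ for the image of $X$ under $f$, and
$A \subseteq^* B$ when $A \setminus B$ is finite. A natural number is the set
of its predecessors. The spaces $\BS$ and $\Pset(\omega) = 2^\omega$ carry
their product topologies.

\section{The construction} \label{sec:main}

Fix a partial order $P$ with $|P| \leq \cc$. By adding a point we may assume
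that $P$ has a greatest element $\top$. We will construct a P-point $\U$ and
functions $\pi_p \in \BS$, and then put $\U_p = \pi_p(\U)$. Throughout, $F$
denotes a finite subset of $P$ and $k$ a positive integer.

\begin{Def}
An \emph{$(F,k)$-box} is a product $B = \prod_{r \in F} B_r$ of finite sets,
each having at least $k$ elements. The sets $B_r$ are its \emph{sides}. For
$p \in F$ and $x, y \in B$, write $x \sim_p y$ if $x(r) = y(r)$ for all
$r \in F$ with $r \leq p$.
\end{Def}

\begin{Def} \label{def:grid}
A \emph{system} is a sequence $\pi = \langle \pi_p : p \in D \rangle$ of
elements of $\BS$, where $\top \in D \subseteq P$, $|D| < \cc$, and $\pi_\top$
is the identity. Let $X \subseteq \omega$. An \emph{$(F,k)$-grid in $X$} for
$\pi$ is a map $g$ from an $(F,k)$-box $B$ into $X$ such that
\begin{equation} \label{eq:grid}
\pi_p(g(x)) = \pi_p(g(y)) \iff x \sim_p y
\qquad \text{for all } p \in F \cap D \text{ and } x, y \in B. \tag{$*$}
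\end{equation}
The set $X$ is \emph{large} for $\pi$ if there is an $(F,k)$-grid in $X$ for
every $F$ and $k$.
\end{Def}

It is important that $F$ need not be contained in $D$. The coordinates in
$F \setminus D$ keep room for the functions that have not yet been chosen. Note
that supersets of large sets are large, and that \eqref{eq:grid} is preserved
when the sides of $B$ are shrunk.

\begin{Lemma} \label{lem:basic}
Let $\pi$ be a system with domain $D$.
\begin{enumerate}
\item If $F \subseteq F'$, $k \leq k'$, and there is an $(F',k')$-grid in $X$,
then there is an $(F,k)$-grid in $X$.
\item Let $g$ be an $(F,k)$-grid with domain $B$, let $q \in F \cap D$, and let
$T \subseteq \omega$ be finite. By deleting at most $|T|$ points from the side
$B_q$, we can arrange that $\pi_q \circ g$ takes no value in $T$.
\item If $X$ is large, $q \in F \cap D$ and $n \in \omega$, then there is an
$(F,k)$-grid $g$ in $X$ such that all values of $\pi_q \circ g$ are at least
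$n$. In particular, $\pi_q''X$ is infinite.
\item If a union of finitely many sets is large, then one of them is large.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), hold the coordinates in $F' \setminus F$ fixed. For (2), note that
$\pi_q(g(x))$ determines $x(q)$, by \eqref{eq:grid}. So each unwanted value is
eliminated by deleting one point of $B_q$. For (3), apply (2) with $T = n$ to
an $(F,k+n)$-grid.

For (4) we recall the pigeonhole principle for products: given $d$, $k$ and
$l$, there is $N$ such that any $l$-coloring of a product of $d$ sets of size
at least $N$ is constant on a subproduct with sides of size $k$. This is
trivial for $d = 0$. To pass from $d$ to $d+1$, cut the last side down to a set
$L$ of size $kl$. Each point in the product of the first $d$ sides induces one
of $l^{kl}$ colorings of $L$. By the inductive hypothesis, if $N$ is big
enough, all points of some subproduct with sides of size $k$ induce the same
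coloring. That coloring is constant on $k$ points of $L$.

Now suppose that none of $X_0, \dots, X_{l-1}$ is large. By (1), a single pair
$(F,k)$ witnesses this for all of them. Take $N$ as above for $d = |F|$. If $g$
were an $(F,N)$-grid in $\bigcup_{i<l} X_i$, then coloring $x$ by the least $i$
with $g(x) \in X_i$ would produce an $(F,k)$-grid in some $X_i$. Hence the
union is not large.
\end{proof}

We can now say what an approximation to $\U$ and to the functions $\pi_p$ is.

\begin{Def}
A \emph{condition} is a pair $\langle \pi, \X \rangle$, where $\pi$ is a system
and $\X$ is a family of fewer than $\cc$ sets, all large for $\pi$, which
contains $\omega$ and is closed under finite intersections. A set
$Y \subseteq \omega$ is \emph{compatible} with the condition if $X \cap Y$ is
large for $\pi$ for every $X \in \X$.
\end{Def}

Martin's axiom enters only through the next lemma.

\begin{Lemma} \label{lem:baire}
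Assume $\MAc$. Let $S$ be $\BS$ or $\Pset(\omega)$, let $\X$ be a family of
fewer than $\cc$ subsets of $\omega$, and let $E \subseteq P$ be finite. For
each $z \in S$, let a set $Y^z \subseteq \omega$ and a system $\pi^z$ be given,
all the systems having the same domain $D$. Suppose that the maps
$z \mapsto Y^z$ and $z \mapsto \pi^z_p$, for $p \in D$, are continuous. Suppose
also that
\[
O(X,F,k) = \{z \in S : \text{there is an $(F,k)$-grid in $X \cap Y^z$ for
$\pi^z$}\}
\]
is dense for all $X \in \X$, $F \supseteq E$ and $k$. Then there is $z \in S$
such that $X \cap Y^z$ is large for $\pi^z$ for every $X \in \X$.
\end{Lemma}

\begin{proof}
Each $O(X,F,k)$ is open, because grids are finite. Call $F$ and $F'$
\emph{similar} if $F \cap D = F' \cap D$ and some order isomorphism from $F$
onto $F'$ fixes $F \cap D$ pointwise. Renaming coordinates along such an
isomorphism preserves $\sim_p$ for every $p \in F \cap D$, and so
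$O(X,F,k) = O(X,F',k)$. There are only countably many similarity classes for
each value of $F \cap D$. Hence there are at most
$|\X| \cdot |D| \cdot \aleph_0 < \cc$ distinct sets $O(X,F,k)$. Choose $z$ in
all those with $F \supseteq E$. By Lemma~\ref{lem:basic}(1), this $z$ works.
\end{proof}

We apply Lemma~\ref{lem:baire} four times. The first application introduces a
new function $\pi_p$. In the other three, the system $\pi^z = \pi$ does not
depend on $z$.

\begin{Lemma} \label{lem:new}
Assume $\MAc$. Let $\langle \pi, \X \rangle$ be a condition and let $p \in P$
be outside the domain $D$ of $\pi$. Then $\pi$ extends to a system $\pi'$ with
domain $D \cup \{p\}$ such that $\langle \pi', \X \rangle$ is a condition.
\end{Lemma}

\begin{proof}
For $z \in \BS$, let $Y^z = \omega$ and let $\pi^z$ extend $\pi$ by
$\pi^z_p = z$. To check density, fix $X \in \X$, $F \supseteq \{p, \top\}$, $k$
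and $\sigma \in \omega^n$. By Lemma~\ref{lem:basic}(3) with $q = \top$, there
is an $(F,k)$-grid $g$ in $X$ for $\pi$ whose values are all at least $n$. By
\eqref{eq:grid} for $\top$, the map $g$ is one-to-one. Number the
$\sim_p$-classes of its domain, and choose $z \supseteq \sigma$ sending each
$g(x)$ to the number of the class of $x$. Then $g$ is a grid for $\pi^z$, so
$z \in O(X,F,k)$. Now apply Lemma~\ref{lem:baire}.
\end{proof}

The second application will make $\U$ both an ultrafilter and a P-point.

\begin{Lemma} \label{lem:ppoint}
Assume $\MAc$. Let $\langle \pi, \X \rangle$ be a condition and let
$f \in \BS$. Then $f$ is constant or finite-to-one on some compatible set.
\end{Lemma}

\begin{proof}
We may assume that no fiber of $f$ is compatible. So for each $i$ there is
$X_i \in \X$ such that $X_i \cap f^{-1}(\{i\})$ is not large. For $z \in \BS$
let
\[
Y^z = \{m \in \omega : m < z(f(m))\}.
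\]
Then $f$ is finite-to-one on $Y^z$, and it suffices to check the density
hypothesis of Lemma~\ref{lem:baire}. Fix $X \in \X$, $F$, $k$ and
$\sigma \in \omega^n$, and let $X' = \{m \in X : f(m) \geq n\}$. The large set
$X \cap \bigcap_{i<n} X_i$ is covered by $X'$ and the sets
$X_i \cap f^{-1}(\{i\})$ for $i < n$. So $X'$ is large by
Lemma~\ref{lem:basic}(4). Take an $(F,k)$-grid $g$ in $X'$, and choose
$z \supseteq \sigma$ so that $z(i)$ exceeds all values of $g$ whenever
$i \geq n$. Then $g$ is a grid in $X \cap Y^z$.
\end{proof}

The third application provides the RK reductions.

\begin{Lemma} \label{lem:rk}
Assume $\MAc$. Let $\langle \pi, \X \rangle$ be a condition and let $p \leq q$
be in the domain of $\pi$. Then for some $z \in \BS$ the set
\[
Y^z = \{m \in \omega : z(\pi_q(m)) = \pi_p(m)\}
\]
is compatible.
\end{Lemma}

\begin{proof}
Fix $X \in \X$, $F \supseteq \{p,q\}$, $k$ and $\sigma \in \omega^n$. By
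Lemma~\ref{lem:basic}(3), take an $(F,k)$-grid $g$ in $X$ such that all values
of $\pi_q \circ g$ are at least $n$. Since $x \sim_q y$ implies $x \sim_p y$,
the value $\pi_q(g(x))$ determines $\pi_p(g(x))$. So there is
$z \supseteq \sigma$ with $z \circ \pi_q \circ g = \pi_p \circ g$. Then $g$ is
a grid in $X \cap Y^z$, and Lemma~\ref{lem:baire} applies.
\end{proof}

It remains to prevent unwanted Tukey reductions. We first show, in $\ZFC$, that
only $\cc$ many maps have to be considered.

\begin{Def}
A map $\theta : \Pset(\omega) \to \Pset(\omega)$ is \emph{tame} if it is
continuous and $|\theta(A)| \leq 2^{|A|}$ for every finite $A$.
\end{Def}

\begin{Lemma} \label{lem:tame}
Let $\V$ be a P-point and let $\W$ be an ultrafilter on $\omega$ with
$\W \leq_T \V$. Then there is a tame $\theta$ such that $\theta(A) \in \W$ for
all $A \in \V$.
\end{Lemma}

\begin{proof}
Let $\phi : \V \to \W$ be monotone and cofinal. Say that a finite set
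$t \subseteq \omega$ \emph{forces} $m$ if $m \in \phi(Z)$ whenever
$t \subseteq Z \in \V$. If $t$ does not force $m$, fix $Z_{t,m} \in \V$ with
$t \subseteq Z_{t,m}$ and $m \notin \phi(Z_{t,m})$. If it does, let
$Z_{t,m} = \omega$.

Take $C \in \V$ almost contained in every $Z_{t,m}$. Choose
$n_0 < n_1 < \cdots$ so that $C \setminus n_{j+1} \subseteq Z_{t,m}$ whenever
$t \subseteq n_j$ and $m < n_j$. As $\V$ is an ultrafilter, we may shrink $C$
within $\V$ so that it misses the interval $[n_j, n_{j+1})$ for all even $j$ or
for all odd $j$. For each $m$, pick $j$ of that parity with $m < n_j$, and put
$h(m) = n_j$. Then
\begin{equation} \label{eq:tail}
t \cup (C \setminus h(m)) \subseteq Z_{t,m}
\qquad \text{for all } t \subseteq h(m). \tag{$**$}
\end{equation}
Define
\[
\theta(A) = \{m : \text{for some $t \subseteq A \cap h(m)$, $m$ is the least
number forced by $t$}\}.
\]
Whether $m \in \theta(A)$ depends only on $A \cap h(m)$, and each subset of $A$
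contributes at most one element to $\theta(A)$. So $\theta$ is tame.

Let $A \in \V$. To see that $\theta(A) \in \W$, it is enough to show that
$\theta(A)$ meets every $W \in \W$. Choose $Z \in \V$ with
$Z \subseteq A \cap C$ and $\phi(Z) \subseteq W$. Let $m = \min \phi(Z)$ and
$t = Z \cap h(m)$. By \eqref{eq:tail}, $Z \subseteq Z_{t,m}$, so
$m \in \phi(Z_{t,m})$. By the choice of $Z_{t,m}$, this means that $t$ forces
$m$. Every number forced by $t$ lies in $\phi(Z)$, so $m$ is the least one.
Thus $m \in \theta(A) \cap W$.
\end{proof}

\begin{Lemma} \label{lem:kill}
Assume $\MAc$. Let $\langle \pi, \X \rangle$ be a condition, let $p$ and $q$ be
in the domain of $\pi$ with $q \not\leq p$, and let $\theta$ be tame. Then for
some $A \subseteq \omega$ the set
\[
Y^A = \{m \in \omega : \pi_p(m) \in A \text{ and } \pi_q(m) \notin \theta(A)\}
\]
is compatible.
\end{Lemma}

\begin{proof}
The map $A \mapsto Y^A$ is continuous, so we may use Lemma~\ref{lem:baire} with
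$S = \Pset(\omega)$. Fix $X \in \X$, $F \supseteq \{p,q\}$, $k$, $n \in \omega$
and $s \subseteq n$. We must find $A \in O(X,F,k)$ with $A \cap n = s$.

Let $M = 2^{n + k^{|F|}}$. By Lemma~\ref{lem:basic}(3), take an $(F,k+M)$-grid
$g$ in $X$ such that all values of $\pi_p \circ g$ are at least $n$. Shrink
every side of its domain except $B_q$ to exactly $k$ points, and let $t$ be the
set of values of $\pi_p \circ g$ on the resulting box. Since $q \not\leq p$,
the value $\pi_p(g(x))$ does not depend on $x(q)$. Therefore
$|t| \leq k^{|F|}$.

Put $A = s \cup t$. Then $A \cap n = s$ and $|\theta(A)| \leq M$. By
Lemma~\ref{lem:basic}(2), we can delete at most $M$ points from $B_q$ so that
$\pi_q \circ g$ takes no value in $\theta(A)$. What remains of $g$ is an
$(F,k)$-grid in $X \cap Y^A$.
\end{proof}

We now put the pieces together.

\begin{proof}[Proof of the Main Theorem]
There are only $\cc$ continuous maps from $\Pset(\omega)$ to itself. So we can
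list the following \emph{tasks} in a sequence of length $\cc$:
\begin{enumerate}
\item[(a)] all $f \in \BS$;
\item[(b)] all pairs $\langle p,q \rangle$ with $p \leq q$;
\item[(c)] all triples $\langle p,q,\theta \rangle$ with $q \not\leq p$ and
$\theta$ tame.
\end{enumerate}
We define conditions $\langle \pi^\alpha, \X_\alpha \rangle$ for
$\alpha < \cc$, increasing in both coordinates, such that $\X_\alpha$ and the
domain $D_\alpha$ of $\pi^\alpha$ have size at most $|\alpha| + \aleph_0$.

Let $D_0 = \{\top\}$ and $\X_0 = \{\omega\}$. This gives a condition, as any
one-to-one map from a box into $\omega$ is a grid for $\pi^0$.

At stage $\alpha + 1$, consider task number $\alpha$. If it mentions $p$ and
$q$, first put them into the domain of the system by using Lemma~\ref{lem:new}
at most twice. Let $\pi^{\alpha+1}$ be the resulting system. According to the
type of the task, Lemma~\ref{lem:ppoint}, \ref{lem:rk} or \ref{lem:kill} gives
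a set $Y$ compatible with $\langle \pi^{\alpha+1}, \X_\alpha \rangle$. Let
$\X_{\alpha+1} = \X_\alpha \cup \{X \cap Y : X \in \X_\alpha\}$, and note that
$Y \in \X_{\alpha+1}$.

At a limit $\delta < \cc$, take unions. Given $X \in \X_\delta$ and $F$, there
is $\alpha < \delta$ with $X \in \X_\alpha$ and
$F \cap D_\alpha = F \cap D_\delta$. Every $(F,k)$-grid in $X$ for $\pi^\alpha$
is then a grid for $\pi^\delta$. So $\langle \pi^\delta, \X_\delta \rangle$ is
a condition.

The tasks $\langle p,p \rangle$ ensure that $\pi_p$ gets defined for every
$p \in P$. Let $\U$ be the filter generated by
$\bigcup_{\alpha < \cc} \X_\alpha$. By Lemma~\ref{lem:basic}(3), $\pi_p''X$ is
infinite for all $X \in \U$ and $p \in P$. In particular, all members of $\U$
are infinite. By the tasks (a), every $f \in \BS$ is constant or finite-to-one
on a member of $\U$. A characteristic function cannot be finite-to-one on an
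infinite set, so $\U$ is an ultrafilter, and hence a P-point.

Let $\U_p = \pi_p(\U)$. This ultrafilter is non-principal, because $\pi_p''X$
is infinite for all $X \in \U$. If $f \circ \pi_p$ is constant or finite-to-one
on $X \in \U$, then $f$ is constant or finite-to-one on $\pi_p''X \in \U_p$.
Hence $\U_p$ is a P-point.

Suppose that $p \leq q$. The task $\langle p,q \rangle$ gave $z \in \BS$ such
that $z \circ \pi_q$ and $\pi_p$ agree on a member of $\U$. So
$\U_p = z(\U_q)$, which proves (1).

Finally, suppose that $q \not\leq p$ and yet $\U_q \leq_T \U_p$. By
Lemma~\ref{lem:tame}, some tame $\theta$ maps $\U_p$ into $\U_q$. The task
$\langle p,q,\theta \rangle$ gave a set $A$ with
\[
\{m \in \omega : \pi_p(m) \in A \text{ and } \pi_q(m) \notin \theta(A)\}
\in \U.
\]
Then $A \in \U_p$ and $\theta(A) \notin \U_q$. This contradiction proves (2).
\end{proof}

\section{Remarks and open questions} \label{sec:questions}

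Under $\CH$, every partial order of size at most $\cc$ embeds into
$\Pset(\omega)/\FIN$, so the conclusion of the Main Theorem already follows
from Corollary~\ref{cor:RS}. This universality of $\Pset(\omega)/\FIN$ is not a
theorem of $\ZFC$. Kunen~\cite{kunen} showed that $\omega_2$ does not embed
into $\Pset(\omega)/\FIN$ after $\aleph_2$ Cohen reals are added to a model of
$\CH$. Since $\MAc$ holds in that extension, the P-points there contain partial
orders of size $\cc$ which $\Pset(\omega)/\FIN$ does not.

Ketonen~\cite{ketonen} proved that $\mathfrak{d} = \cc$ holds exactly when
every filter generated by fewer than $\cc$ sets, all of whose members are
infinite, extends to a P-point. This hypothesis follows both from $\MAc$ and
from the assumption $\mathfrak{b} = \cc$ used in \cite{star}, which suggests
the following.

\begin{Question}
Does the conclusion of the Main Theorem follow from $\mathfrak{d} = \cc$?
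\end{Question}

All the ultrafilters constructed here lie below the single P-point $\U$, and so
the method cannot handle orders of size greater than $\cc$. In connection with
Question~\ref{q:blass}, Raghavan and Shelah~\cite{RS} ask whether $\MAs$ yields
an embedding of every partial order of size at most $2^{\cc}$ in which each
element has at most $\cc$ predecessors. The present argument does not answer
that question.

\end{document}
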